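\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Open Question}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\Lie}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\WE}{\mathrm{WE}}
\newcommand{\WFR}{\mathrm{WFR}}
\newcommand{\dz}{\mathsf d_0}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
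\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The Wasserstein--Ebin Distance]{The Wasserstein--Ebin Distance: Collapse onto Unbalanced Optimal Transport and a Sharp Sobolev Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Michor and Vialard introduced the Wasserstein--Ebin metric on the space of Riemannian metrics of a closed manifold, and proved that the volume map is a Riemannian submersion onto the Wasserstein--Fisher--Rao metric. We prove that this map preserves all distances: the Wasserstein--Ebin distance of any two metrics equals the Wasserstein--Fisher--Rao distance of their volume densities. In every dimension $d\ge2$ this disproves their conjecture that the distance is non-degenerate. We also determine the minimizing paths and the metric completion. If an $H^s$-norm of the velocity is added to the transport cost, then in these dimensions the distance becomes non-degenerate exactly when $s\ge1$.

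We then settle the relation between the dynamic and static formulations. The squared distance is the value of a static problem with Kullback--Leibler penalties on Riemannian metrics. The two static problems proposed by Bauer, Michor and Vialard depend only on the volume densities, and we determine when they control the dynamic distance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
Unbalanced optimal transport compares two densities by charging both for moving mass and for creating or destroying it. Its basic example is the Wasserstein--Fisher--Rao, or Hellinger--Kantorovich, distance \cite{CPSV1,KMV,LMS}. This distance has a dynamic description, as the geodesic distance of a Riemannian metric, and a static one, as a transport problem with entropy penalties on the marginals \cite{CPSV2,LMS}.

Bauer, Michor and Vialard \cite{BMV} recently carried the dynamic description over to the space $\Met(M)$ of Riemannian metrics on a closed manifold $M$ of dimension $d$. In their model a metric evolves by $\dot g=-\Lie_vg+h$. The velocity $v$ is measured in $L^2$, and the source $h$ in the Ebin metric \cite{Ebin}. They call the resulting weak Riemannian metric the Wasserstein--Ebin metric. Their main theorem says that $g\mapsto\vol(g)$ is a Riemannian submersion onto the Wasserstein--Fisher--Rao metric.

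A Riemannian submersion gives a lower bound for distances, but no information on points of the same fiber. For weak Riemannian metrics this matters, since distinct points may be at distance zero \cite{MM}. The Ebin distance does separate points \cite{Clarke10}, and it is conjectured in \cite{BMV} that the Wasserstein--Ebin distance does too. A second problem left open there is to relate the dynamic model to a static one.

\subsection{Contributions and Open Questions}
Our main result, Theorem~\ref{thm:main}, strengthens the submersion theorem to the identity
\begin{equation}\label{eq:main}
\dist^{\WE}(g_1,g_2)=\dist^{\WFR}\bigl(\vol(g_1),\vol(g_2)\bigr)\qquad\text{for all }g_1,g_2\in\Met(M).
\end{equation}
For $d\ge2$ the fibers of the volume map are infinite dimensional, and by \eqref{eq:main} each of them has diameter zero. The conjecture thus fails on every closed manifold of dimension at least two. It also follows that the metric completion is the space of finite measures on $M$, and that shortest paths exist only between conformally diffeomorphic metrics; see Corollaries~\ref{cor:min} and~\ref{cor:completion}.

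The reason for the collapse is that the Ebin metric charges only logarithmically for large distortions. A rapidly oscillating incompressible flow can shear a metric by a prescribed amount while hardly moving any point. In exchange it produces a shear of size $1/\beta$ on layers of total volume about $\beta$, and the source term removes this error at a cost of order $\sqrt\beta\log(1/\beta)$. Composing such flows, we show in Theorem~\ref{thm:shear} that an arbitrarily short volume preserving isotopy brings any metric arbitrarily close to any other metric in the same fiber.

These flows are short in every Sobolev norm of order less than one, and this range cannot be enlarged. By Theorem~\ref{thm:threshold}, adding an $H^s$-norm of $v$ to the cost makes the distance non-degenerate if and only if $s\ge1$, in every dimension $d\geq2$. Thus one derivative of the velocity suffices to obtain a model which detects more than volume.

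For the second problem, Theorem~\ref{thm:static} gives a static formulation on $\Met(M)$ whose value is exactly $(\dist^{\WE})^2$. It uses one of the two divergences of \cite{BMV}, but differs from the static problem proposed there in the transport cost and in the order of the arguments. The original proposal is treated in Theorem~\ref{thm:original}. For both divergences it depends only on the volume densities. For one of them it controls $\dist^{\WE}$ in all dimensions, and for the other it does so if and only if $d\le2$.

We do not compute the distance of the non-degenerate models with $s\ge1$, and we do not address the question on the Euler--$\alpha$ equation raised in \cite{BMV}.

\subsection{Relation to other Collapse and Approximation Results}
The closest result is a recent theorem of Mio \cite{Mio}: the Ebin distance between two orbits of the diffeomorphism group depends only on the total volumes, and vanishes when these agree. His proof matches two families of small balls. In that problem diffeomorphisms are free of charge, and the theorem gives no bound on their transport cost, which is the quantity needed for \eqref{eq:main}. Theorem~\ref{thm:shear} supplies this bound, and it implies Mio's vanishing statement, cf.\ Remark~\ref{rem:mio}. Also related is the theorem of Goldstein, Grochulska and Haj{\l}asz \cite{GGH}, who build on work of Alberti \cite{Alberti} to prescribe the derivative of a $C^1$-diffeomorphism outside a set of small measure.

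The oscillations we use are the simple laminates of the calculus of variations. Their realization by divergence free flows appears in the work of M\"uller and \v Sver\'ak \cite{MS}. The effect of logarithmic growth is known in elasticity: Martin, Voss, Ghiba and Neff \cite{MVGN} showed that the Hencky energy on $SL(2)$ relaxes to zero. Thresholds for the vanishing of right-invariant Sobolev distances on diffeomorphism groups were found by Jerrard and Maor \cite{JM}. There the transport distance itself vanishes, whereas here it does not. Finally, the equivalence of the static and dynamic problems for densities is due to \cite{CPSV2,LMS}; see \cite{GGV} for closed manifolds.

\subsection{Structure of the Article}
Section~\ref{sec:background} collects the definitions and known facts. Section~\ref{sec:shear} contains the shear construction. In Section~\ref{sec:distance} we prove \eqref{eq:main}, its corollaries and the Sobolev threshold. Section~\ref{sec:static} deals with the static problems. Appendix~\ref{app} verifies that the static formula for densities remains valid when all competitors are required to be smooth.

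\section{Background}\label{sec:background}
In this section we fix the notation and recall the three Riemannian metrics involved, with the normalizations of \cite{BMV}.

\subsection*{Spaces of Densities and Metrics}
Let $M$ be a closed connected manifold of dimension $d\ge1$, and let $\Lambda>0$. We fix a background metric $g_0$, with volume density $\rho_0$, distance $\dz$, Levi-Civita connection $\nabla$ and pointwise norms $|\cdot|$. We write $\Dens(M)$, $\Met(M)$, $\Diff(M)$ and $\X(M)$ for the smooth positive densities, Riemannian metrics, diffeomorphisms and vector fields. For $\rho\in\Dens(M)$ let
\[
\Met_\rho(M)=\{g\in\Met(M):\vol(g)=\rho\},\qquad \Diff_\rho(M)=\{\psi\in\Diff(M):\psi^*\rho=\rho\}.
\]
Paths are continuous and piecewise smooth on $[0,1]$. Velocities and sources are smooth on each piece. A \emph{$\rho$-chart} is a chart in which $\rho=|dx|$. Such charts exist around every point: replace the first coordinate by a primitive, in that coordinate, of the coefficient of $\rho$.

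\subsection*{The Wasserstein--Fisher--Rao Metric}
This metric on $\Dens(M)$ is
\[
G^{\WFR}_\rho(\sigma,\sigma)=\inf\bigl\{Q_\rho(v,f):\ \sigma=-\Lie_v\rho+f\rho\bigr\},\qquad Q_\rho(v,f)=\int_M\bigl(|v|^2+\Lambda f^2\bigr)\rho,
\]
and $\dist^{\WFR}$ denotes the infimum of the lengths of paths in $\Dens(M)$. Let $u$ solve the invertible elliptic equation $-\Div_\rho\nabla u+u/\Lambda=\sigma/\rho$, and put $(v,f)=(\nabla u,u/\Lambda)$. Integration by parts shows that every other admissible pair satisfies
\begin{equation}\label{eq:pyth}
Q_\rho(v',f')=Q_\rho(v,f)+Q_\rho(v'-v,f'-f).
\end{equation}
Hence $(v,f)$ is the unique \emph{optimal pair}. It depends smoothly on $(\rho,\sigma)$.

For the static description let $F(s)=s\log s-s+1$. For finite measures put $\KL(\mu\|\nu)=\int F(d\mu/d\nu)\,d\nu$ if $\mu\ll\nu$, and $\KL(\mu\|\nu)=\infty$ otherwise. Define the convex nondecreasing function
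\begin{equation}\label{eq:cost}
c(s)=-8\Lambda\log\cos\frac{s}{2\sqrt\Lambda}\quad\text{for }0\le s<\pi\sqrt\Lambda,\qquad c(s)=\infty\quad\text{for }s\geq\pi\sqrt\Lambda.
\end{equation}
Note that $c(s)=s^2+O(s^4)$. Let $\mathcal M_+$ denote finite nonnegative Borel measures. For $\mu_1,\mu_2\in\mathcal M_+(M)$ set
\begin{equation}\label{eq:HK}
\HK(\mu_1,\mu_2)^2=\inf_{\gamma\in\mathcal M_+(M\times M)}\mathcal E(\gamma),\qquad
\mathcal E(\gamma)=4\Lambda\sum_{i=1}^2\KL(\gamma_i\|\mu_i)+\int c(\dz(x,y))\,d\gamma,
\end{equation}
where $\gamma_1,\gamma_2$ are the marginals of $\gamma$. By Liero, Mielke and Savar\'e \cite[Section~7]{LMS}, applied to the distance $\dz/(2\sqrt\Lambda)$, the function $\HK$ is a complete distance on $\mathcal M_+(M)$ which metrizes weak convergence. We need the following smooth version of the known equivalence between static and dynamic formulations. It is proved in Appendix~\ref{app}.

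\begin{prop}[Smooth formulations for densities]\label{prop:smooth}
For $\rho_1,\rho_2\in\Dens(M)$ we have $\dist^{\WFR}(\rho_1,\rho_2)=\HK(\rho_1,\rho_2)$, and
\begin{equation}\label{eq:monge}
\HK(\rho_1,\rho_2)^2=\inf_{\substack{\bar\rho\in\Dens(M)\\ \ph\in\Diff(M)}}\Bigl(4\Lambda\KL(\bar\rho\|\rho_1)+\int_Mc\bigl(\dz(x,\ph(x))\bigr)\bar\rho+4\Lambda\KL(\ph_*\bar\rho\|\rho_2)\Bigr).
\end{equation}
The infimum does not change if $\ph$ is required to be isotopic to the identity with $\max_x\dz(x,\ph(x))<\pi\sqrt\Lambda$.
\end{prop}

\subsection*{The Ebin Metric on a Fiber}
The Ebin metric is $G^{\mathrm E}_g(h,h)=\int_M\tr(g^{-1}hg^{-1}h)\vol(g)$. For $g,g'\in\Met(M)$ consider the function
\[
\delta(g,g')=\Bigl(\tr\bigl[(\log (g^{-1}g'))^2\bigr]\Bigr)^{1/2}
\]
on $M$. Its square is smooth, and $e^{-\delta}g\le g'\le e^{\delta}g$. At each point $\delta$ is the affine invariant distance of positive definite matrices, so it satisfies the triangle inequality \cite[Chapter~6]{Bhatia}. Hence
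\[
\delta_p(g,g')=\|\delta(g,g')\|_{L^p(\rho)}
\]
is a $\Diff_\rho(M)$-invariant distance on $\Met_\rho(M)$.

For a field $\alpha$ of invertible endomorphisms of $TM$ write $\alpha^*g=g(\alpha\,\cdot,\alpha\,\cdot)$. If $g,g'\in\Met_\rho(M)$, then
\begin{equation}\label{eq:segment}
t\mapsto(e^{tA})^*g,\qquad A=\tfrac12\log(g^{-1}g'),
\end{equation}
is a path from $g$ to $g'$ of Ebin length $\delta_2(g,g')$. It stays in $\Met_\rho(M)$, because $\tr A=0$.

\subsection*{The Wasserstein--Ebin Metric}
Following \cite[Section~5]{BMV}, let
\[
G^{\WE}_g(k,k)=\inf\Bigl\{\int_M|v|^2\vol(g)+\frac{d\Lambda}4G^{\mathrm E}_g(h,h):\ k=-\Lie_vg+h\Bigr\},
\]
and let $\dist^{\WE}$ be the infimum of the lengths of paths in $\Met(M)$. We recall the computation behind the submersion theorem of \cite{BMV}. Put $\rho=\vol(g)$ and $f=\frac12\tr(g^{-1}h)$, so that $h=z+\frac2dfg$ with $\tr(g^{-1}z)=0$. Then
\begin{equation}\label{eq:split}
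T_g\vol.(-\Lie_vg+h)=-\Lie_v\rho+f\rho,\qquad \frac{d\Lambda}4G^{\mathrm E}_g(h,h)=\Lambda\int_Mf^2\rho+\frac{d\Lambda}4G^{\mathrm E}_g(z,z).
\end{equation}
In particular, the volume map does not increase lengths.

Conversely, let $\dot\rho=-\Lie_v\rho+f\rho$ with $\rho(0)=\vol(g_1)$, and let $\ph(t)$ be the flow of $v$. Define $r(t)>0$ by $\ph(t)^*\rho(t)=r(t)^2\rho(0)$, so that $f\circ\ph=2\dot r/r$. The \emph{lift}
\begin{equation}\label{eq:lift}
g(t)=\ph(t)_*\bigl(r(t)^{4/d}g_1\bigr)
\end{equation}
satisfies $\vol(g(t))=\rho(t)$. It is the unique solution of $\dot g=-\Lie_vg+\frac2dfg$ with $g(0)=g_1$, as one sees by pulling this equation back with $\ph(t)$.

\section{Oscillating Shears and the Fibers of the Volume Map}\label{sec:shear}
In this section we fix $\rho\in\Dens(M)$ and show that short isotopies in $\Diff_\rho(M)$ act almost transitively on $\Met_\rho(M)$. We first specify the norms in which the isotopies will be short.

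\begin{defn}[Subcritical norms]
A norm $N$ on $\X(M)$ is \emph{subcritical} if $N(v_n)\to0$ for every sequence $v_n$ which is bounded in $C^1$ and tends to zero uniformly. For $\psi\in\Diff_\rho(M)$ let
\[
\ell_N(\psi)=\inf\int_0^1N(v(t))\,dt\in[0,\infty],
\]
the infimum being taken over all $v$ with $\Lie_{v(t)}\rho=0$ whose flow at time one is $\psi$.
\end{defn}

All $L^q$-norms, $1\le q\le\infty$, are subcritical. By interpolation, so are the $C^s$- and $H^s$-norms with $0<s<1$. Reversing and concatenating flows gives $\ell_N(\psi^{-1})=\ell_N(\psi)$ and $\ell_N(\psi\circ\psi')\le\ell_N(\psi)+\ell_N(\psi')$.

\begin{thm}[Approximate transitivity of short isotopies]\label{thm:shear}
Let $N$ be subcritical and $1\le p<\infty$. For all $g,g'\in\Met_\rho(M)$ and $\ep>0$ there is $\psi\in\Diff_\rho(M)$ with
\[
\ell_N(\psi)<\ep\qquad\text{and}\qquad\delta_p(\psi^*g,g')<\ep.
\]
\end{thm}

In other words, the function
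\[
\Delta(g,g')=\inf_{\psi\in\Diff_\rho(M)}\bigl(\ell_N(\psi)+\delta_p(\psi^*g,g')\bigr)
\]
vanishes identically. We first prove this for special pairs. An \emph{elementary shear} is an endomorphism field which is given in some $\rho$-chart $U\subset\R^d$ by
\[
B(x)=\chi(x)\,ab^\top,\qquad \chi\in C_c^\infty(U),\quad a,b\in\R^d\text{ orthonormal},
\]
and which vanishes outside $U$. Since $B^2=0$, we have $e^{sB}=I+sB$ and $\det(I+sB)=1$ for all $s\in\R$.

\begin{lem}\label{lem:shear}
If $g\in\Met_\rho(M)$ and $B$ is an elementary shear, then $\Delta(g,(I+B)^*g)=0$.
\end{lem}

\begin{proof}
Fix $0<\beta<\frac12$. Choose a smooth $1$-periodic function $\omega$ of mean one, supported in $[0,\beta]+\mathbb Z$, with $0\le\omega\le2/\beta$. As $1-\omega$ has mean zero, there is a smooth $1$-periodic function $S$ with
\begin{equation}\label{eq:S}
S''=1-\omega.
\end{equation}
In the chart define
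\[
H_n(x)=n^{-2}\chi(x)S(n\,b\cdot x),\qquad v_n=(\partial_bH_n)\,a-(\partial_aH_n)\,b,\qquad s_n(x)=S''(n\,b\cdot x).
\]
The field $v_n$ is divergence free and supported in $\supp\chi$. Extended by zero, it generates a flow $\psi_n(t)$ in $\Diff_\rho(M)$. Below, all $O$-terms are uniform in $x$ and in $t\in[0,1]$, with constants that may depend on $\beta$. Constants called $C$ depend neither on $n$ nor on $\beta$.

Since $a\cdot b=0$, we have $\partial_aH_n=n^{-2}(\partial_a\chi)S(n\,b\cdot x)$. Moreover $D^2H_n=\chi s_n\,bb^\top+O(n^{-1})$. Therefore
\begin{equation}\label{eq:vn}
v_n=O(n^{-1}),\qquad b\cdot v_n=O(n^{-2}),\qquad Dv_n=s_nB+O(n^{-1}).
\end{equation}
As $N$ is subcritical, $\ell_N(\psi_n(1))\le N(v_n)\to0$.

Next we compute the derivative of the flow. By \eqref{eq:vn}, each trajectory has length $O(n^{-1})$, and the phase $n\,b\cdot x$ changes along it by only $O(n^{-1})$. Hence
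\[
Dv_n(\psi_n(t)(x))=s_n(x)B(x)+O(n^{-1}).
\]
Gronwall's inequality for the equation $\partial_tD\psi_n=(Dv_n\circ\psi_n)D\psi_n$ now gives
\[
D\psi_n(1)=e^{s_nB}+O(n^{-1})=I+s_nB+O(n^{-1}).
\]
Consequently $\psi_n(1)^*g=(I+s_nB)^*g+O(n^{-1})$. For fixed $\beta$, the matrices of $(I+s_nB)^*g$ over $\supp\chi$ lie in a compact set of positive definite matrices independent of $n$. Thus
\begin{equation}\label{eq:close}
\delta_p\bigl(\psi_n(1)^*g,(I+s_nB)^*g\bigr)\to0\qquad(n\to\infty).
\end{equation}

It remains to compare $(I+s_nB)^*g$ with $(I+B)^*g$. These metrics agree outside the set
\[
E_n=\{x\in\supp\chi:\ n\,b\cdot x\in[0,\beta]+\mathbb Z\}.
\]
This bounded set is covered by at most $Cn$ slabs of width $\beta/n$, so $\rho(E_n)\le C\beta$. For $|s|\le2/\beta$, both $I+sB$ and its inverse $I-sB$ have $g$-operator norm at most $C/\beta$. This gives $\delta(g,(I+sB)^*g)\le C\log(1/\beta)$. Using this bound for $s=s_n(x)$ and for $s=1$, we obtain
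\[
\delta_p\bigl((I+s_nB)^*g,(I+B)^*g\bigr)\le C\beta^{1/p}\log(1/\beta).
\]
Combining this with \eqref{eq:close} and letting $n\to\infty$ yields $\Delta(g,(I+B)^*g)\le C\beta^{1/p}\log(1/\beta)$. Now let $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
For $d=1$ the fiber is a single point, so let $d\ge2$. Taking $\psi=\id$ shows $\Delta\le\delta_p$. By the invariance of $\delta_p$,
\[
\delta_p\bigl((\psi\circ\psi')^*g,g''\bigr)\le\delta_p(\psi^*g,g')+\delta_p(\psi'^*g',g'').
\]
Together with the subadditivity of $\ell_N$, this shows that $\Delta$ satisfies the triangle inequality.

Write $g'=(e^A)^*g$ with $A$ smooth and trace free, as in \eqref{eq:segment}. The matrices $e_ie_j^\top$ and $\frac12(e_i+e_j)(e_i-e_j)^\top$, $i\ne j$, span $\mathfrak{sl}(d)$, and each is of the form $ab^\top$ with $a,b$ orthonormal. Using a finite partition of unity subordinate to $\rho$-charts, we can therefore write $A=B_1+\dots+B_m$ with elementary shears $B_j$. Put
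\[
\alpha_k=\bigl((I+B_1/k)\cdots(I+B_m/k)\bigr)^k=\bigl(I+A/k+O(k^{-2})\bigr)^k.
\]
Then $\alpha_k\to e^A$ uniformly on $M$. The metric $\alpha_k^*g$ is obtained from $g$ in $mk$ steps within $\Met_\rho(M)$, and Lemma~\ref{lem:shear} applies to each step. Hence $\Delta(g,\alpha_k^*g)=0$, and
\[
\Delta(g,g')\le\delta_p\bigl(\alpha_k^*g,(e^A)^*g\bigr)\to0\qquad(k\to\infty).\qedhere
\]
\end{proof}

\begin{rem}[Orbits in the Ebin distance]\label{rem:mio}
If two metrics have the same total volume, then by Moser's theorem \cite{Moser} a diffeomorphism isotopic to the identity moves one into the fiber of the other. Theorem~\ref{thm:shear} with $p=2$ then shows that their orbits have Ebin distance zero, which is the vanishing statement of \cite[Theorem~1.1]{Mio}.
\end{rem}

\section{The Geodesic Distance and its Collapse}\label{sec:distance}
We now combine Theorem~\ref{thm:shear} with the lift \eqref{eq:lift}. The lift reaches the correct fiber at no extra cost, and the shears then reach the correct point of that fiber at arbitrarily small cost.

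\subsection*{Equality with the Wasserstein--Fisher--Rao Distance}
The following is the main result of the article.

\begin{thm}[The volume map preserves distances]\label{thm:main}
For all $g_1,g_2\in\Met(M)$,
\[
\dist^{\WE}(g_1,g_2)=\dist^{\WFR}\bigl(\vol(g_1),\vol(g_2)\bigr).
\]
In particular, $\dist^{\WE}(g_1,g_2)=0$ if and only if $\vol(g_1)=\vol(g_2)$. In that case $g_1$ and $g_2$ are joined by arbitrarily short paths along which the volume density is constant.
\end{thm}

The dynamic problem of \cite{BMV} allows a general norm on the velocity, and we carry out the proof in that generality.

\begin{defn}[Distances for a general transport norm]
A \emph{transport norm} is a family of norms $\|\cdot\|_\rho$ on $\X(M)$, $\rho\in\Dens(M)$, such that $\|v\|_\rho$ is continuous in $(\rho,v)$ for the $C^\infty$-topology. The associated distances are
\begin{align*}
\dist^{\Met}(g_1,g_2)&=\inf\Bigl\{\int_0^1\Bigl(\|v\|_{\vol(g)}^2+\frac{d\Lambda}4G^{\mathrm E}_g(h,h)\Bigr)^{1/2}dt:\ \dot g=-\Lie_vg+h\Bigr\},\\
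\dist^{\Dens}(\rho_1,\rho_2)&=\inf\Bigl\{\int_0^1\Bigl(\|v\|_\rho^2+\Lambda\int_Mf^2\rho\Bigr)^{1/2}dt:\ \dot\rho=-\Lie_v\rho+f\rho\Bigr\},
\end{align*}
where the infima run over all triples $(g,v,h)$, respectively $(\rho,v,f)$, with the given endpoints. We call these integrals the \emph{lengths} of the triples.
\end{defn}

\begin{prop}\label{prop:collapse}
If every norm $\|\cdot\|_\rho$ is subcritical, then
\[
\dist^{\Met}(g_1,g_2)=\dist^{\Dens}\bigl(\vol(g_1),\vol(g_2)\bigr)\qquad\text{for all }g_1,g_2\in\Met(M),
\]
and any two points of $\Met_\rho(M)$ are joined within $\Met_\rho(M)$ by triples of arbitrarily small length.
\end{prop}

\begin{proof}
Let $g,g'\in\Met_\rho(M)$, and take $\psi$ from Theorem~\ref{thm:shear} with $N=\|\cdot\|_\rho$ and $p=2$. There is a $\rho$-preserving flow $\ph(t)$ with $\ph(1)=\psi^{-1}$ whose velocity satisfies $\int_0^1\|v\|_\rho\,dt<\ep$. The triple $(\ph(t)_*g,v,0)$ joins $g$ to $\psi^*g$ and has length less than $\ep$. From $\psi^*g$ we continue to $g'$ along \eqref{eq:segment}, with $v=0$. The whole path lies in $\Met_\rho(M)$, and its length is less than $(1+\frac12\sqrt{d\Lambda})\ep$. This proves the second assertion.

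By \eqref{eq:split}, every triple $(g,v,h)$ projects to a triple $(\vol(g),v,f)$ which is not longer. This gives the inequality $\ge$. Conversely, let $(\rho,v,f)$ join $\vol(g_1)$ to $\vol(g_2)$. Its lift \eqref{eq:lift}, with $h=\frac2dfg$, has the same length by \eqref{eq:split}. The lift starts at $g_1$ and ends in the fiber of $g_2$. By the first paragraph it can be continued to $g_2$ with arbitrarily small additional length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:collapse} to $\|v\|^2_\rho=\int_M|v|^2\rho$. Along any path of densities the optimal pairs are piecewise smooth in $t$, so $\dist^{\Dens}=\dist^{\WFR}$. The $G^{\WE}$-length of a path $g$ is at most the length of any triple $(g,v,h)$, and at least the $G^{\WFR}$-length of $\vol(g)$. With $\rho_i=\vol(g_i)$ we obtain
\[
\dist^{\WFR}(\rho_1,\rho_2)\le\dist^{\WE}(g_1,g_2)\le\dist^{\Met}(g_1,g_2)=\dist^{\WFR}(\rho_1,\rho_2).
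\]
The remaining claims follow from the second assertion of Proposition~\ref{prop:collapse} and from the fact that $\dist^{\WFR}=\HK$ separates points.
\end{proof}

\begin{rem}[Paths confined to an orbit]
As evidence for their conjecture, the authors of \cite{BMV} prove non-degeneracy for a problem in which the path, and also the source term, are confined to an orbit of $\Diff_\rho(M)$. This is compatible with Theorem~\ref{thm:main}, because the segment from $\psi^*g$ to $g'$ need not stay in an orbit.
\end{rem}

\subsection*{Minimizing Paths and the Metric Completion}
Theorem~\ref{thm:main} reduces the metric geometry of $G^{\WE}$ to that of densities. We record two consequences.

\begin{cor}[Minimizing paths]\label{cor:min}
A path $g(t)$ from $g_1$ to $g_2$ has length $\dist^{\WE}(g_1,g_2)$ if and only if $\vol(g(t))$ minimizes the $G^{\WFR}$-length and $g(t)$ is its lift \eqref{eq:lift}, formed with the optimal pairs. In particular, no minimizing path exists unless $g_2$ is conformal to $\ph_*g_1$ for some $\ph$ isotopic to the identity.
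\end{cor}

\begin{proof}
Let $k\in T_g\Met(M)$, put $\rho=\vol(g)$ and $\sigma=T_g\vol.k$, and let $(v,f)$ be the optimal pair for $\sigma$. We claim that
\begin{equation}\label{eq:horizontal}
G^{\WE}_g(k,k)=G^{\WFR}_\rho(\sigma,\sigma)\quad\Longleftrightarrow\quad k=-\Lie_vg+\tfrac2dfg.
\end{equation}
The implication from right to left follows from \eqref{eq:split}. For the converse take a minimizing sequence of decompositions $k=-\Lie_{v_n}g+z_n+\frac2df_ng$ with $z_n$ trace free. By \eqref{eq:pyth} and \eqref{eq:split}, their cost is
\[
G^{\WFR}_\rho(\sigma,\sigma)+Q_\rho(v_n-v,f_n-f)+\frac{d\Lambda}4G^{\mathrm E}_g(z_n,z_n).
\]
Hence $(v_n,f_n,z_n)\to(v,f,0)$ in $L^2$. Passing to the limit in the sense of distributions proves the claim.

By Theorem~\ref{thm:main}, a path $g$ is minimizing if and only if $\vol(g)$ is minimizing and both paths have the same speed for almost every $t$. By \eqref{eq:horizontal} and continuity, the last condition says that $\dot g=-\Lie_vg+\frac2dfg$ on each smooth piece. This equation characterizes the lift.
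\end{proof}

If $G^{\WE}_g(k,k)=0$, then $\sigma=0$, and \eqref{eq:horizontal} gives $k=0$. So $G^{\WE}$ is positive definite on every tangent space, although its distance is degenerate for $d\geq2$.

\begin{cor}[Metric completion]\label{cor:completion}
After points at distance zero are identified, the volume map is an isometry from $(\Met(M),\dist^{\WE})$ onto $(\Dens(M),\dist^{\WFR})$. The completion of this space is $(\mathcal M_+(M),\HK)$.
\end{cor}

\begin{proof}
The volume map is onto, so the first claim is Theorem~\ref{thm:main}. The second follows from Proposition~\ref{prop:smooth}, since $\Dens(M)$ is weakly dense in $\mathcal M_+(M)$, and $\HK$ is complete and metrizes weak convergence.
\end{proof}

\subsection*{A Sharp Sobolev Threshold}
Next we determine how much the transport cost must be strengthened in order to separate points. Sobolev norms are taken with respect to $g_0$.

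\begin{thm}[Non-degeneracy starts at order one]\label{thm:threshold}
Let $d\ge2$, $s\ge0$ and $\kappa>0$, and consider the transport norm
\[
\|v\|_\rho^2=\int_M|v|^2\rho+\kappa\|v\|_{H^s}^2.
\]
\begin{enumerate}
\item If $s<1$, then $\dist^{\Met}(g_1,g_2)=\dist^{\Dens}(\vol(g_1),\vol(g_2))$. This vanishes if and only if $\vol(g_1)=\vol(g_2)$.
\item If $s\ge1$, then $\dist^{\Met}(g_1,g_2)=0$ if and only if $g_1=g_2$.
\end{enumerate}
\end{thm}

The second part needs only an $L^1$-bound on the first derivative, and this bound may degenerate where the volume is small.

\begin{prop}\label{prop:nondeg}
Suppose that a transport norm satisfies
\begin{equation}\label{eq:orderone}
\int_M\bigl(|v|+|\nabla v|\bigr)\min(\rho,\rho_0)\le C_0\|v\|_\rho
\end{equation}
with $C_0$ independent of $\rho$ and $v$. Then $\dist^{\Met}$ separates points.
\end{prop}

\begin{proof}
Given $g_1\ne g_2$, we construct a Lipschitz function on $\Met(M)$ which separates them. Choose $\ep>0$ such that $g_1\ge2\ep g_0$ and such that the open set $U=\{|g_2-g_1|>\ep\}$ is not empty. Take a nonzero function $0\le\zeta\in C_c^\infty(U)$, and $\eta\in C^\infty(\R)$ with $\eta(0)=1$ and $\eta=0$ on $[\ep^2,\infty)$. Define
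\[
J(g)=\int_M\zeta\,\eta\bigl(|g-g_1|^2\bigr)\vol(g).
\]
Then $J(g_1)>0=J(g_2)$.

Let $(g,v,h)$ be a triple joining $g_1$ to $g_2$. Put $\rho=\vol(g)$, $f=\frac12\tr(g^{-1}h)$ and $w=\zeta\,\eta(|g-g_1|^2)$. By \eqref{eq:split} and integration by parts,
\begin{equation}\label{eq:dJ}
\frac{d}{dt}J(g)=\int_M\bigl(\partial_tw+\nabla_vw+fw\bigr)\rho.
\end{equation}
The integrand vanishes outside $K_t=\{|g(t)-g_1|\le\ep\}$. On $K_t$ we have $\ep g_0\le g(t)\le Cg_0$, where constants $C$ do not depend on the triple. Since $\nabla$ is torsion free, the equation $\dot g=-\Lie_vg+h$ gives
\[
(\partial_t+\nabla_v)(g-g_1)=h-g(\nabla_\cdot v,\cdot)-g(\cdot,\nabla_\cdot v)-\nabla_vg_1.
\]
No derivative of $g$ appears on the right. Therefore the integrand in \eqref{eq:dJ} is bounded on $K_t$ by $C(|v|+|\nabla v|+|h|)$. On $K_t$ we also have $\rho\le C\min(\rho,\rho_0)$ and $|h|^2\le C\tr(g^{-1}hg^{-1}h)$. By \eqref{eq:orderone} and the Cauchy--Schwarz inequality,
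\[
\Bigl|\frac{d}{dt}J(g)\Bigr|\le C\Bigl(\|v\|_\rho^2+\frac{d\Lambda}4G^{\mathrm E}_g(h,h)\Bigr)^{1/2}.
\]
Integrating in $t$ and taking the infimum, we find $0<J(g_1)\le C\dist^{\Met}(g_1,g_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For $s<1$ the norms are subcritical, because $\|v\|_{H^s}\le C\|v\|_{L^2}^{1-s}\|v\|_{H^1}^s$. So Proposition~\ref{prop:collapse} applies. Moreover $\dist^{\Dens}\ge\dist^{\WFR}$, so $\dist^{\Dens}$ separates points. For $s\ge1$ the left side of \eqref{eq:orderone} is at most $C\|v\|_{H^s}$, and Proposition~\ref{prop:nondeg} applies.
\end{proof}

\begin{question*}[The first order models]
By the Cauchy--Schwarz inequality, \eqref{eq:orderone} also holds for the weighted norm $\|v\|_\rho^2=\int_M(|v|^2+\kappa|\nabla v|^2)\rho$. This model is therefore non-degenerate for every $\kappa>0$. What is its metric completion, and does it admit a static formulation?
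\end{question*}

\section{Kullback--Leibler Divergences and the Static Formulations}\label{sec:static}
In this section we compare $\dist^{\WE}$ with static problems on $\Met(M)$. Throughout, $\rho_1=\vol(g_1)$ and $\rho_2=\vol(g_2)$.

The two divergences introduced in \cite[Section~6]{BMV} can be written as
\[
\D_i(g\|g')=\int_MW_i(g'^{-1}g)\vol(g'),\qquad i=1,2,
\]
where
\[
W_1(A)=\tfrac12\bigl(\tr A-\log\det A-d\bigr),\qquad
W_2(A)=\tfrac2dF\bigl(\sqrt{\det A}\bigr)+\tfrac12\bigl(\tr A-d(\det A)^{1/d}\bigr).
\]
There they are called $\D^{\mathrm{KL}-\Met}$ and $\widetilde\D^{\mathrm{KL}-\Met}$. Both are nonnegative and invariant under simultaneous pullback of their arguments. As observed in \cite{BMV}, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:project}
\D_i(g\|g')\ge\D_i^{\Dens}\bigl(\vol(g)\|\vol(g')\bigr),\qquad\text{where}\quad\D_i^{\Dens}(\mu\|\nu)=\int_MW_i\bigl((\mu/\nu)^{2/d}I\bigr)\nu.
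\end{equation}
Note that $\D_2^{\Dens}=\frac2d\KL$.

\subsection*{An Equivalent Static Formulation}
With the second divergence and the cost \eqref{eq:cost}, the static and dynamic problems have the same value.

\begin{thm}[Equivalence of static and dynamic metric transport]\label{thm:static}
For all $g_1,g_2\in\Met(M)$,
\[
\dist^{\WE}(g_1,g_2)^2=\inf_{\substack{\bar g\in\Met(M)\\ \ph\in\Diff(M)}}\Bigl(2d\Lambda\,\D_2(\bar g\|g_1)+\int_Mc\bigl(\dz(x,\ph(x))\bigr)\vol(\bar g)+2d\Lambda\,\D_2(\ph_*\bar g\|g_2)\Bigr).
\]
\end{thm}

The functions $W_i$ grow linearly in the largest eigenvalue, so they do not ignore the thin layers created by the shears. To compensate, we shrink $\bar g$ conformally on these layers. The same device underlies Clarke's small-support estimate for the Ebin distance \cite{Clarke13}, which is also used in \cite{Mio}. Let $\ell_\infty$ denote $\ell_N$ for the supremum norm, so that $\ell_\infty(\psi_n)\to0$ implies $\psi_n\to\id$ uniformly.

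\begin{lem}\label{lem:recovery}
Let $g_1,g_2\in\Met(M)$, $\bar\rho\in\Dens(M)$ and $\ph\in\Diff(M)$. There are $\psi_n\in\Diff_{\rho_1}(M)$ and $\bar g_n\in\Met(M)$ with $\ell_\infty(\psi_n)\to0$ and $\vol(\bar g_n)\le\bar\rho$ such that, for $i=1,2$,
\begin{gather*}
\D_i(\bar g_n\|g_1)\to\D_i^{\Dens}(\bar\rho\|\rho_1),\qquad
\D_i(g_1\|\bar g_n)\to\D_i^{\Dens}(\rho_1\|\bar\rho),\\
\D_i\bigl((\ph\circ\psi_n)_*\bar g_n\|g_2\bigr)\to\D_i^{\Dens}(\ph_*\bar\rho\|\rho_2).
\end{gather*}
\end{lem}

\begin{proof}
Write $\bar\rho=s\rho_1$ and $\ph^*\rho_2=q\rho_1$. For $d=1$ take $\psi_n=\id$ and $\bar g_n=s^2g_1$. Now let $d\ge2$.

The metric $\hat g=q^{-2/d}\ph^*g_2$ lies in $\Met_{\rho_1}(M)$. By Theorem~\ref{thm:shear} there are $\psi_n\in\Diff_{\rho_1}(M)$ with $\ell_\infty(\psi_n)\to0$ such that the smooth functions
\[
\tau_n=\bigl(\delta(\psi_n^*\hat g,g_1)^2+n^{-2}\bigr)^{1/2}
\]
tend to zero in $L^1(\rho_1)$. After passing to a subsequence, $\tau_n\to0$ almost everywhere and $\sup_n\tau_n\in L^1(\rho_1)$. Put
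\[
\bar g_n=e^{-\tau_n}s^{2/d}g_1,\qquad\ph_n=\ph\circ\psi_n,\qquad q_n=q\circ\psi_n.
\]
Then $\vol(\bar g_n)\le\bar\rho$, the functions $q_n$ converge uniformly to $q$, and $\ph_n^*g_2=q_n^{2/d}\psi_n^*\hat g$. By invariance,
\[
\D_i\bigl((\ph_n)_*\bar g_n\|g_2\bigr)=\int_MW_i(A_n)\,q_n\rho_1,\qquad A_n=(s/q_n)^{2/d}\,e^{-\tau_n}(\psi_n^*\hat g)^{-1}g_1.
\]
The eigenvalues of $e^{-\tau_n}(\psi_n^*\hat g)^{-1}g_1$ lie in $[e^{-2\tau_n},1]$. Hence $0\le W_i(A_n)\le C(1+\tau_n)$, and $W_i(A_n)\to W_i((s/q)^{2/d}I)$ almost everywhere. Dominated convergence gives the third limit. The first limit follows in the same way from $g_1^{-1}\bar g_n=e^{-\tau_n}s^{2/d}I$.

For the second limit put $u_n=e^{\tau_n}s^{-2/d}$, so that
\[
\D_i(g_1\|\bar g_n)=\int_MW_i(u_nI)\,u_n^{-d/2}\rho_1.
\]
The functions $u_n$ are bounded below by a positive constant. Since $d\ge2$, the integrand is at most $C(1+|\log u_n|)\le C(1+\tau_n)$, and dominated convergence applies again.
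\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:smooth}, the left side equals the infimum in \eqref{eq:monge}. Since $2d\Lambda\,\D_2^{\Dens}=4\Lambda\KL$, inequality \eqref{eq:project} shows that the right side is at least this infimum.

Conversely, take a competitor $(\bar\rho,\ph)$ in \eqref{eq:monge} with $\max_x\dz(x,\ph(x))<\pi\sqrt\Lambda$. Let $\bar g_n$ and $\ph_n=\ph\circ\psi_n$ be given by Lemma~\ref{lem:recovery}. The two divergence terms converge to the corresponding terms in \eqref{eq:monge}. Moreover $c(\dz(x,\ph_n(x)))\to c(\dz(x,\ph(x)))$ uniformly, and $\vol(\bar g_n)\le\bar\rho$. So the upper limit of the cost of $(\bar g_n,\ph_n)$ is at most the cost of $(\bar\rho,\ph)$.
\end{proof}

\subsection*{The Static Problems of Bauer, Michor and Vialard}
For $\mu\in\Dens(M)$ let $\dist^{\Diff}_\mu$ be the geodesic distance on $\Diff(M)$ of the $L^2$-metric $\int_M|\dot\ph|^2\mu$. It is infinite between different components. For $\lambda>0$, the static problem proposed in \cite[Section~6]{BMV} is
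\[
\mathcal S_i(g_1,g_2)=\inf_{\substack{\bar g\in\Met(M)\\ \ph\in\Diff(M)}}\Bigl(\lambda\D_i(g_1\|\bar g)+\dist^{\Diff}_{\vol(\bar g)}(\id,\ph)+\lambda\D_i(\ph_*\bar g\|g_2)\Bigr).
\]
Here we interpret the middle term as in the dynamic model: velocities are measured with $g_0$ and weighted by the transported volume. The corresponding problem for densities is
\[
\mathcal S_i^{\Dens}(\rho_1,\rho_2)=\inf_{\substack{\bar\rho\in\Dens(M)\\ \ph\in\Diff(M)}}\Bigl(\lambda\D_i^{\Dens}(\rho_1\|\bar\rho)+\dist^{\Diff}_{\bar\rho}(\id,\ph)+\lambda\D_i^{\Dens}(\ph_*\bar\rho\|\rho_2)\Bigr).
\]

\begin{thm}[Comparison with the dynamic distance]\label{thm:original}
Let $i\in\{1,2\}$ and $\lambda>0$.
\begin{enumerate}
\item For all $g_1,g_2$ we have $\mathcal S_i(g_1,g_2)=\mathcal S_i^{\Dens}(\rho_1,\rho_2)$. In particular, $\mathcal S_i(g_1,g_2)=0$ whenever $\rho_1=\rho_2$.
\item If $i=2$ or $d\le2$, then for all $g_1,g_2$
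\[
\dist^{\WE}(g_1,g_2)\le\mathcal S_i(g_1,g_2)+2\sqrt{\max(d,2)\,\Lambda\,\mathcal S_i(g_1,g_2)/\lambda}.
\]
\item If $d\ge3$, then there are $g_1,g_2$ with $\mathcal S_1(g_1,g_2)=0<\dist^{\WE}(g_1,g_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The inequality $\ge$ follows from \eqref{eq:project}. For the converse fix $(\bar\rho,\ph)$ and apply Lemma~\ref{lem:recovery}. Since $\vol(\bar g_n)\le\bar\rho$, the triangle inequality and a change of variables give
\[
\dist^{\Diff}_{\vol(\bar g_n)}(\id,\ph\circ\psi_n)\le\bar\rho(M)^{1/2}\ell_\infty(\psi_n)+\dist^{\Diff}_{(\psi_n)_*\bar\rho}(\id,\ph).
\]
With $\bar\rho=s\rho_1$, the ratio $(\psi_n)_*\bar\rho/\bar\rho=(s\circ\psi_n^{-1})/s$ tends to one uniformly. So the right side converges to $\dist^{\Diff}_{\bar\rho}(\id,\ph)$. The divergence terms converge by the lemma.

(2) Put $m=\max(d,2)$. Proposition~\ref{prop:smooth} and plans on the diagonal in \eqref{eq:HK} give
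\[
\dist^{\WFR}(\mu,\nu)^2\le4\Lambda\min\bigl(\KL(\mu\|\nu),\KL(\nu\|\mu)\bigr)\le2m\Lambda\,\D_i^{\Dens}(\mu\|\nu).
\]
For $i=2$ the last step is immediate. For $i=1$ and $d\le2$ it follows from
\[
W_1(r^{2/d}I)=\tfrac d2(r^{2/d}-1)-\log r\ge r-1-\log r,
\]
which says that $\D_1^{\Dens}(\mu\|\nu)\ge\KL(\nu\|\mu)$. Paths with $f=0$ show that $\dist^{\WFR}(\bar\rho,\ph_*\bar\rho)\le\dist^{\Diff}_{\bar\rho}(\id,\ph)$. Suppose now that $(\bar\rho,\ph)$ has cost $T$ in the definition of $\mathcal S_i^{\Dens}$. The triangle inequality and $\sqrt x+\sqrt y\le\sqrt{2(x+y)}$ yield
\[
\dist^{\WFR}(\rho_1,\rho_2)\le T+2\sqrt{m\Lambda T/\lambda}.
\]
We conclude by part (1) and Theorem~\ref{thm:main}.

(3) Fix $g_2$, a $\rho_2$-chart $U$ and a nonzero function $0\le\chi\in C_c^\infty(U)$. Let $g_1=(1+\chi)^{2/d}g_2$. Then $\rho_1=(1+\chi)\rho_2\ne\rho_2$, so $\dist^{\WE}(g_1,g_2)>0$. With $\beta$, $\omega$ and $S$ as in \eqref{eq:S}, put $Y_n=n^{-1}\chi\,S'(nx^1)\,e_1$ and
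\[
r_n(t)=1+\chi-t\Div Y_n=1+(1-t)\chi+t\chi\,\omega(nx^1)+O(n^{-1}).
\]
For large $n$ we have $r_n\ge\frac12$. The path $\rho(t)=r_n(t)\rho_2$ starts at $\rho_1$ and solves $\dot\rho=-\Lie_v\rho$ with $v=Y_n/r_n=O(n^{-1})$. We use $\bar\rho=\rho_1$ and the time one flow of $v$ as a competitor. Outside a set of measure at most $C\beta$ we have $r_n(1)=1+O(n^{-1})$, and everywhere $\frac12\le r_n(1)\le C/\beta$. Hence
\[
\mathcal S_1^{\Dens}(\rho_1,\rho_2)\le\limsup_{n\to\infty}\lambda\int_MW_1\bigl(r_n(1)^{2/d}I\bigr)\rho_2\le C\beta^{1-2/d},
\]
with $C$ independent of $\beta$. Since $d\ge3$, the claim follows from part (1) as $\beta\to0$.
\end{proof}

\appendix
\section{Smooth Competitors for the Wasserstein--Fisher--Rao Distance}\label{app}
Here we prove Proposition~\ref{prop:smooth}. The argument uses the cone geodesics of \cite{CPSV2,LMS} and a regularization by the heat kernel.

Choose $K\ge0$ with $\operatorname{Ric}_{g_0}\ge-Kg_0$. Let $p_\ep>0$ be the heat kernel of $g_0$, and write $P_\ep\mu=\bigl(\int p_\ep(\cdot,x)\,d\mu(x)\bigr)\rho_0$. Let $\vec p_\ep(y,x):T_xM\to T_yM$ be the heat kernel of the Hodge Laplacian on one-forms, which we identify with vectors. The heat semigroup commutes with the exterior derivative, and the semigroup on one-forms is dominated by the scalar one \cite{HSU}. In terms of kernels, for $\xi\in T_xM$,
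\begin{equation}\label{eq:heat}
d_xp_\ep(y,x).\xi=-\Div_y\bigl(\vec p_\ep(y,x)\xi\bigr),\qquad|\vec p_\ep(y,x)\xi|\le e^{K\ep}p_\ep(y,x)|\xi|.
\end{equation}

Consider a measurable family of particles, indexed by a finite measure space $(\Omega,\Gamma)$, with positions $X(t)\in M$ and masses $m(t)\ge0$. Assume that these are smooth in $t$, with derivatives of each order bounded uniformly on $\Omega$, and that $\int m(t)\,d\Gamma>0$ for all $t$. Define
\begin{equation}\label{eq:mollify}
\varrho=\int m\,p_\ep(\cdot,X)\,d\Gamma,\qquad v=\frac1\varrho\int m\,\vec p_\ep(\cdot,X)\dot X\,d\Gamma,\qquad f=\frac1\varrho\int\dot m\,p_\ep(\cdot,X)\,d\Gamma.
\end{equation}
These are smooth, and by \eqref{eq:heat} the path $\rho=\varrho\rho_0$ in $\Dens(M)$ solves $\dot\rho=-\Lie_v\rho+f\rho$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:action}
\int_0^1Q_\rho(v,f)\,dt\le e^{2K\ep}\int\!\!\int_0^1\Bigl(m|\dot X|^2+\Lambda\frac{\dot m^2}m\Bigr)dt\,d\Gamma.
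\end{equation}
We call the inner integral the action of the particle.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Put $\theta(x,y)=\min\bigl(\dz(x,y)/(2\sqrt\Lambda),\pi/2\bigr)$, so that $c(\dz)=-4\Lambda\log\cos^2\theta$.

\smallskip\noindent\textbf{The inequality $\HK\le\dist^{\WFR}$.}
Let $(\rho,v,f)$ join $\rho_1$ to $\rho_2$, and define $\ph(t)$ and $r(t)$ as in \eqref{eq:lift}. Put
\[
\vartheta(t)=\min\Bigl(\frac1{2\sqrt\Lambda}\int_0^t|\dot\ph|\,dt',\frac\pi2\Bigr),\qquad z(t)=r(t)e^{i\vartheta(t)}.
\]
Then $4\Lambda|\dot z|^2\le r^2|\dot\ph|^2+4\Lambda\dot r^2$, and the $\rho_1$-integral of the right side is $Q_\rho(v,f)$. Also $\vartheta(1)\ge\theta(x,\ph(1)(x))$. By Minkowski's inequality, the length $L$ of the triple satisfies
\[
L^2\ge4\Lambda\int_M|z(1)-1|^2\rho_1\ge4\Lambda\int_M\bigl(1+r(1)^2-2s\bigr)\rho_1,\qquad s=r(1)\cos\theta(x,\ph(1)(x)).
\]
The last expression equals $\mathcal E(\gamma)$ for $\gamma=(\id,\ph(1))_*(s\rho_1)$, because the logarithmic terms in $\mathcal E(\gamma)$ cancel.

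\smallskip\noindent\textbf{The inequality $\dist^{\WFR}\le\HK$.}
Let $\mathcal E(\gamma)<\infty$ and write $\gamma_i=\sigma_i\rho_i$. The sets
\[
\Omega_n=\bigl\{(x,y):\ \theta(x,y)\le\tfrac\pi2-\tfrac1n,\ \ \tfrac1n\le\sigma_1(x)\le n,\ \ \tfrac1n\le\sigma_2(y)\le n\bigr\}
\]
increase to a set of full $\gamma$-measure. Put $a_1=\sigma_1(x)^{-1/2}$, $a_2=\sigma_2(y)^{-1/2}$, $u=a_1a_2\cos\theta$ and $V=\rho_1(M)+\rho_2(M)$. Then
\begin{equation}\label{eq:lowerE}
\frac{\mathcal E(\gamma)}{4\Lambda}=V-2\int(1+\log u)\,d\gamma\ge V-2\int u\,d\gamma.
\end{equation}
Choose measurably a minimizing geodesic from $x$ to $y$ for each pair $(x,y)$. For $(x,y)\in\Omega_n$ let $z(t)=(1-t)a_1+ta_2e^{i\theta}$, and note that $|z|^2\ge1/(2n)$. Consider the particle with mass $|z(t)|^2$ located on the geodesic at distance $2\sqrt\Lambda\arg z(t)$ from $x$. Its action is $4\Lambda|\dot z|^2=4\Lambda(a_1^2+a_2^2-2u)$. We distribute these particles according to $\gamma|_{\Omega_n}$.

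The measures $\nu_i=\rho_i-(\operatorname{pr}_i)_*(a_i^2\gamma|_{\Omega_n})$ are nonnegative. We add resting particles of mass $(1-t)^2$, distributed according to $\nu_1$, and of mass $t^2$, distributed according to $\nu_2$. Each has action $4\Lambda$. For the whole family, \eqref{eq:mollify} is a path from $P_\ep\rho_1$ to $P_\ep\rho_2$, and \eqref{eq:action} gives
\[
\dist^{\WFR}(P_\ep\rho_1,P_\ep\rho_2)^2\le4\Lambda e^{2K\ep}\Bigl(V-2\int_{\Omega_n}u\,d\gamma\Bigr).
\]
Since $P_\ep\rho_i\to\rho_i$ uniformly, linear paths with $v=0$ show that $\dist^{\WFR}(P_\ep\rho_i,\rho_i)\to0$. Letting $\ep\to0$ and then $n\to\infty$, we obtain $\dist^{\WFR}(\rho_1,\rho_2)^2\le\mathcal E(\gamma)$ from \eqref{eq:lowerE}.

\smallskip\noindent\textbf{The formula \eqref{eq:monge}.}
The cost of $(\bar\rho,\ph)$ is $\mathcal E((\id,\ph)_*\bar\rho)$, so the infimum is at least $\HK^2$. For the converse let $\mathcal E(\gamma)<\infty$. We may assume $\gamma\neq0$, since the plan $(\id,\id)_*\sqrt{\rho_1\rho_2}$ is cheaper than the zero plan. The densities of the marginals of $\gamma|_{\Omega_n}$ increase to $\sigma_i$, and $F(s')\le1+F(s)$ for $0\le s'\le s$. Hence $\mathcal E(\gamma|_{\Omega_n})\to\mathcal E(\gamma)$. We may therefore also assume that $\sigma_1,\sigma_2$ are bounded and that $\gamma$ is concentrated on $\{\dz\le R\}$ for some $R<\pi\sqrt\Lambda$.

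Apply \eqref{eq:mollify} to particles of mass one, distributed according to $\gamma$, which run along the chosen geodesics with constant speed. Then $f=0$, so the time one flow $\ph$ of $v$ maps $\bar\rho=P_\ep\gamma_1$ to $P_\ep\gamma_2$. By \eqref{eq:heat}, $|v|$ is bounded at each point by the average of $e^{K\ep}\dz(x,y)$ with respect to the probability measure $\varrho^{-1}p_\ep(\cdot,X)\,\gamma$. In particular $\dz(x,\ph(x))\le e^{K\ep}R<\pi\sqrt\Lambda$ for small $\ep$. As $c$ is convex and nondecreasing, two applications of Jensen's inequality give
\[
\int_Mc\bigl(\dz(x,\ph(x))\bigr)\bar\rho\le\int_0^1\!\!\int_Mc(|v|)\,\rho\,dt\le\int c\bigl(e^{K\ep}\dz(x,y)\bigr)\,d\gamma.
\]
As $\ep\to0$, the right side converges to $\int c(\dz)\,d\gamma$. The densities of $P_\ep\gamma_i$ are uniformly bounded and converge in $L^1$, so $\KL(P_\ep\gamma_i\|\rho_i)\to\KL(\gamma_i\|\rho_i)$. Thus the upper limit of the cost of $(\bar\rho,\ph)$ is at most $\mathcal E(\gamma)$.
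\end{proof}

\end{document}
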